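\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Mor}{Mor}
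\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title{Singularities of the Schemes of Linear Series\\ on a General $k$-Gonal Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a general $k$-gonal curve. We prove that, for all $r$ and $d$, the scheme $G^r_d(C)$ of linear series and the scheme of morphisms $C\to\PP^r$ of degree $d$ are reduced and have Du Bois singularities. We also determine the irreducible components and the singular locus of $G^r_d(C)$. Together these results form an analogue of the Gieseker--Petri theorem for curves of fixed gonality.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 14H51; 14M15; 13A35

\section{Introduction}

The linear series of degree $d$ and dimension $r$ on a smooth complex projective curve $C$ of genus $g\ge 2$ are parameterized by a projective scheme $G^r_d(C)$. Its points are the pairs $(L,V)$, where $L\in\Pic^d(C)$ and $V\subset H^0(L)$ is a subspace of dimension $r+1$. Its image in $\Pic^d(C)$ is the Brill--Noether locus $W^r_d(C)$. For a general curve the local structure is settled by the Gieseker--Petri theorem \cite{Gie}: $G^r_d(C)$ is smooth of dimension $\rho=g-(r+1)(g-d+r)$. In this paper we consider the same problem for a general cover $f\colon C\to\PP^1$ of degree $k\ge2$. Here $G^r_d(C)$ is usually reducible, with components of dimension greater than $\rho$, and the first question is whether it is reduced.

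Much is known about the corresponding loci in $\Pic^d(C)$. The dimension of $W^r_d(C)$ was found by Pflueger \cite{Pfl} and Jensen--Ranganathan \cite{JR}. H.~Larson \cite{Lar} and Cook-Powell--Jensen \cite{CPJ} explained its components by means of the \emph{splitting loci}
\[
\Sigma_E=\{L\in\Pic^d(C)\mid f_*L\cong E\},
\]
where $E$ is a vector bundle of rank $k$ on $\PP^1$. These loci are smooth \cite{Lar}, and by Larson--Larson--Vogt \cite{LLV} their closures are normal and Cohen--Macaulay. Lin \cite{Lin} resolved the singularities of the closures and showed that the components of $W^r_d(C)$ have rational singularities. For large $k$ one of these resolutions is $G^r_d(C)$, which recovers the Gieseker--Petri theorem. Closest to our subject is the work of Coppens. He proved that the scheme $W^r_d(C)$ is \emph{generically} reduced \cite{Cop1}, and he determined the line bundles with injective Petri map, along with further smooth and singular points of $W^r_d(C)$ \cite{Cop2}.

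These results do not exclude embedded components of $G^r_d(C)$. Nor would generic reducedness do so, because $G^r_d(C)$ need not be Cohen--Macaulay (Example~\ref{ex:trigonal}). To our knowledge its reducedness has remained open. Our main result is the following.

\begin{thmABC}\label{thmA}
Let $f\colon C\to\PP^1$ be a general cover of degree $k$. For all $r$ and $d$, the schemes $G^r_d(C)$ and $\Mor_d(C,\PP^r)$ are reduced and have Du Bois singularities. The same holds for every union and every scheme-theoretic intersection of their irreducible components.
\end{thmABC}

Let us outline the proof. By \cite{Lar}, the bundles $f_*L$ form a versal family, so it suffices to study $(r+1)$-tuples of sections in a versal family of bundles $E$ on $\PP^1$. One reduces to the case where the number of sections equals the rank. For large $m$ we present $Q=E(2m)$ as the cokernel of a pencil of matrices. The pencil and the sections together then form a \emph{square} polynomial matrix. Sections of $E$ are sections of $Q$ vanishing to order $m$ at $0$ and at $\infty$, so our scheme is the intersection of two subschemes $X_0$ and $X_\infty$ of an open set of polynomial matrices. We now regard a polynomial matrix as an infinite scalar matrix commuting with a shift, and attach a determinant to each of its diagonals. In positive characteristic the product of these determinants defines a Frobenius splitting, and a count of orders of vanishing shows that it is compatible with both $X_0$ and $X_\infty$. The intersection is therefore reduced, as in Ramanathan's treatment of intersections of Schubert varieties \cite{Ram}.

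To describe the components, put
\[
n=r+1,\qquad \chi=d-g+1,\qquad u(E)=\dim\Ext^1(E,E),
\]
so that $\rho=g-n(n-\chi)$. A bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one. We write $\Bal(b,h)$ for the balanced bundle of rank $b$ and Euler characteristic $h$. The part $G_E$ of $G^r_d(C)$ lying over $\Sigma_E$ is a bundle of Grassmannians. If it is nonempty, it has pure dimension
\begin{equation}\label{eq:dimGE}
\dim G_E=g-u(E)+n\bigl(h^0(E)-n\bigr).
\end{equation}

\begin{thmABC}\label{thmB}
Let $f$ be general. The irreducible components of $G^r_d(C)$ are the closures of the irreducible components of the $G_E$, where $E$ runs through the following list:
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] $\Bal(k,\chi)$, if $\chi\ge n$;
\item[{\rm 2)}] $\OO^n\oplus\Bal(k-n,\chi-n)$, if $\chi<n<k$;
\item[{\rm 3)}] $\Bal(b,h)\oplus\Bal(k-b,\chi-h)$, where $1\le b<\min\{n,k\}$, $h\ge n$, and
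\begin{equation}\label{eq:ineq}
\left\lceil\frac{h-b}{n-b}\right\rceil\le\left\lfloor\frac{h-\chi}{k-b}\right\rfloor .
\end{equation}
\end{enumerate}
Here $u(E)$ equals $0$, $n(n-\chi)$ and $hk-b(\chi+k-b)$, respectively. Such an $E$ contributes one component if $u(E)<g$, one for each point of the nonempty finite set $\Sigma_E$ if $u(E)=g$, and none if $u(E)>g$.
\end{thmABC}

The components of type 3) with $h>n$ consist entirely of incomplete series.

The singular points are best described by two sheaves on $\PP^1$. For $x=(L,V)\in G^r_d(C)$, let $K_x$ and $Q_x$ be the kernel and the cokernel of the evaluation map $V\otimes\OO_{\PP^1}\to f_*L$.

\begin{thmABC}\label{thmC}
Let $f$ be general. Then $\dim T_xG^r_d(C)=\rho+\dim\Ext^1(K_x,Q_x)$. The point $x$ is a smooth point of $G^r_d(C)$ if and only if at least one of the following holds:
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] $\Ext^1(K_x,Q_x)=0$;
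\item[{\rm 2)}] $\Hom(K_x,Q_x)=0$;
\item[{\rm 3)}] $K_x$ and $Q_x$ are both balanced vector bundles.
\end{enumerate}
\end{thmABC}

\begin{rem}
Applied to complete series, these theorems give the whole singular locus of $W^r_d(C)$, and show that $W^r_d(C)$ is reduced away from $W^{r+1}_d(C)$ (Corollary~\ref{cor:W}). We make no assertion about nilpotents of $W^r_d(C)$ along $W^{r+1}_d(C)$.

Some hypothesis on $f$ is necessary: for a canonical curve of genus $4$ on a quadric cone, $G^1_3(C)$ is a double point. Apart from the count at the end of Theorem~\ref{thmB}, we only use that $f$ is \emph{versal} (Definition~\ref{def:versal}). This holds, for instance, for every double cover.
\end{rem}

Section~\ref{sec:prelim} fixes notation and collects what we need about versal families and Frobenius splittings. In Section~\ref{sec:matrices} we construct the splitting of the space of polynomial matrices, and in Section~\ref{sec:reduced} we deduce Theorem~\ref{thmA}. Section~\ref{sec:tangent} computes the tangent spaces of $G^r_d(C)$. Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec:components}, which ends with two examples.

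\section{Preliminaries}\label{sec:prelim}

From now on we work over an algebraically closed field $\FF$, of arbitrary characteristic unless stated otherwise. Schemes are of finite type over $\FF$, and points are closed points. We write $\OO$ for $\OO_{\PP^1}$, and $\hom$, $\ext$ for the dimensions of $\Hom$, $\Ext^1$. Recall that $\Ext^2$ vanishes for coherent sheaves on $\PP^1$, and that $\hom-\ext$ depends only on ranks and degrees.

\subsection{Versal families}

A \emph{family} over $S$ is a vector bundle $\cE$ on $\PP^1\times S$.

\begin{defn}\label{def:versal}
A family $\cE$ over a smooth scheme $S$ is \emph{versal} if the Kodaira--Spencer map $T_sS\to\Ext^1(\cE_s,\cE_s)$ is surjective for all $s\in S$. A cover $f\colon C\to\PP^1$ is \emph{versal} if for every $d$ the family $(f\times1)_*\cL$ over $\Pic^d(C)$ is versal, where $\cL$ is a Poincar\'e bundle.
\end{defn}

The stack $\Bun_k$ of bundles of rank $k$ on $\PP^1$ is smooth, so versality of $\cE$ means that $S\to\Bun_k$ is smooth. For a cover, the Kodaira--Spencer map
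\[
\kappa_L\colon H^1(\OO_C)\to\Ext^1(f_*L,f_*L)
\]
is induced by the multiplication $f_*\OO_C\to\mathcal End(f_*L)$. If $f$ is versal, then $\Sigma_E$ is empty or smooth of pure dimension $g-u(E)$, which gives \eqref{eq:dimGE}. We use the following result.

\begin{thm}[H.~Larson; Larson--Larson--Vogt]\label{thm:larson}
Suppose that $\FF$ has characteristic zero, and let $f$ be a general cover of degree $k$ and genus $g$. Then $f$ is versal. For $E$ of rank $k$ and Euler characteristic $\chi$, the locus $\Sigma_E$ is nonempty if and only if $u(E)\le g$, and it is irreducible if $u(E)<g$.
\end{thm}

Nonemptiness is \cite[Theorem~1.2]{Lar}. The surjectivity of all $\kappa_L$ is established in the proof of that theorem; see also the proof of \cite[Corollary~1.3]{LLV}. Irreducibility is \cite[Theorem~1.2]{LLV}.

\begin{rem}\label{rem:double}
Every double cover is versal. Indeed, let $f_*L=\OO(e_1)\oplus\OO(e_2)$ with $e_1\le e_2$. The generic fibre of $f_*L$ is a simple module over the function field of $C$, so the component $f_*\OO_C\to\mathcal Hom(\OO(e_2),\OO(e_1))$ of the multiplication is nonzero. Its cokernel is torsion, and hence it is surjective on $H^1$. The other summands of $\mathcal End(f_*L)$ have no $H^1$.
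\end{rem}

\subsection{Pencils}\label{subsec:pencils}

Let $a\ge0$ and $N=a+k$. A pair $\Phi=(\Phi_0,\Phi_1)$ of $N\times a$ matrices defines a map $\OO(-1)^a\to\OO^N$. It is given by $\Phi_0+z\Phi_1$ in the coordinate $z$ at $0$, and by $\Phi_1+w\Phi_0$ in the coordinate $w=1/z$ at $\infty$. Let $U_{N,a}$ be the open set of those $\Phi$ which have rank $a$ at every point of $\PP^1$. The cokernels form a family $\cQ$ over $U_{N,a}$, of rank $k$ and degree $a$.

Every globally generated coherent sheaf $Q$ of rank $k>0$ and degree $a$ is the cokernel of an injective $\Phi$. Indeed, $h^0(Q)=N$, and the kernel of $H^0(Q)\otimes\OO\to Q$ has no cohomology, so it is $\OO(-1)^a$. The injective $\Phi$ form an irreducible variety, over which the cokernels are flat. After twisting, we see that every coherent sheaf of positive rank is a specialization of the balanced bundle of the same rank and degree.

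\begin{lem}\label{lem:pencil}
For every $c\in\ZZ$ the family $\cQ(-c)$ over $U_{N,a}$ is versal. It contains every bundle $E$ of rank $k$ such that $E(c)$ is globally generated of degree $a$.
\end{lem}

\begin{proof}
Only versality remains to be checked. The Kodaira--Spencer map at $\Phi$, with cokernel $Q$, is up to sign the composite
\[
\Hom(\OO(-1)^a,\OO^N)\to\Hom(\OO(-1)^a,Q)\to\Ext^1(Q,Q).
\]
The first map is onto because $H^1(\OO)=0$, and the second because $H^1(Q)=0$.
\end{proof}

\subsection{The scheme of sections}

For a family $\cE$ over $S$, let $H_n(\cE)$ be the $S$-scheme whose points with values in an $S$-scheme $T$ are the $n$-tuples of sections of $\cE_T$ on $\PP^1\times T$. Concretely, let $\pi\colon\PP^1\times S\to S$ be the projection and let $D$ be an effective divisor of large degree on $\PP^1$. Then $H_n(\cE)$ is the scheme-theoretic kernel of the map of vector bundles
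\[
\bigl(\pi_*\cE(D)\bigr)^{n}\to\bigl(\pi_*(\cE(D)|_{D\times S})\bigr)^{n}.
\]
Its formation commutes with base change. For the family of Section~\ref{subsec:pencils} we have
\begin{equation}\label{eq:HQ}
H_n(\cQ)=\Mat_{N\times n}\times U_{N,a},
\end{equation}
since $\OO(-1)$ has no cohomology.

\subsection{Frobenius splittings}\label{subsec:frob}

In this subsection $\FF$ has characteristic $p>0$. A \emph{splitting} of a scheme $X$ is an additive map $\varphi\colon\OO_X\to\OO_X$ with $\varphi(s^pt)=s\varphi(t)$ and $\varphi(1)=1$. A closed subscheme with ideal $I$ is \emph{compatibly split} if $\varphi(I)\subset I$; it then inherits a splitting. We say that $X$ is \emph{$F$-pure} at $x$ if a neighborhood of $x$ has a splitting. The following facts are standard (see \cite[Chapter~1]{BK} for the basic theory).
\begin{enumerate}\itemsep=0pt
\item[(F1)] An $F$-pure scheme is reduced.
\item[(F2)] Irreducible components, unions and scheme-theoretic intersections of compatibly split subschemes are compatibly split.
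\item[(F3)] If $q\colon X'\to X$ is smooth, then $X'$ is $F$-pure at $x'$ if and only if $X$ is $F$-pure at $q(x')$.
\item[(F4)] Let $\iota\colon X\to X'$ and $q\colon X'\to X$ satisfy $q\iota=\mathrm{id}$. If $X'$ is $F$-pure at $\iota(x)$, then $X$ is $F$-pure at $x$.
\end{enumerate}
In (F3), splittings extend to products with affine space and along \'etale maps, and purity of Frobenius descends along faithfully flat maps. In (F4), one uses the splitting $\iota^*\varphi\, q^*$.

Let $P=\FF[x_1,\dots,x_\nu]$. The monomials with all exponents less than $p$ form a basis of $P$ over $P^p$. For $s\in P$ let $\Tr(s)$ be the $p$-th root of the coefficient of $(x_1\cdots x_\nu)^{p-1}$ with respect to this basis. Then $\Tr$ is additive and $\Tr(s^pt)=s\Tr(t)$, so $\Tr$ extends to all localizations of $P$. For $\sigma\in P$ put
\[
\varphi_\sigma(s)=\Tr\bigl(\sigma^{p-1}s\bigr).
\]
The first part of the next lemma is an observation of Knutson \cite{Knu}. The second is a form of Fedder's criterion \cite{Fed}.

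\begin{lem}\label{lem:criteria}
Let $\sigma\in P$.
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] Suppose that $\sigma$ is homogeneous, and that for some assignment of weights to the variables its part of lowest weight is $\pm x_1\cdots x_\nu$. Then $\varphi_\sigma$ is a splitting.
\item[{\rm 2)}] Let $R$ be a localization of $P$ and $I=(y_1,\dots,y_c)\subset R$. Give each $y_i$ a positive integer weight $w_i$, and let $\fa_w\subset R$ be generated by the monomials in the $y_i$ of weight at least $w$. If $\sigma\in\fa_W$, where $W=\sum_iw_i$, then $\varphi_\sigma(I)\subset I$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The part of lowest weight of $\sigma^{p-1}$ is $(x_1\cdots x_\nu)^{p-1}$. All other monomials of the same degree are killed by $\Tr$. Hence $\varphi_\sigma(1)=1$.

2) We have $\sigma^{p-1}I\subset\fa_{(p-1)W+1}$. A monomial of weight greater than $(p-1)W$ is divisible by some $y_i^p$. Therefore $\varphi_\sigma(I)\subset\sum_i\Tr(y_i^pR)\subset I$.
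\end{proof}

\section{A splitting of the space of polynomial matrices}\label{sec:matrices}

Fix $k\ge1$, $a\ge0$ and $N=a+k$. Let $\Aff$ be the affine space of triples $(M,\Phi_0,\Phi_1)$, where $M$ is an $N\times k$ matrix and $\Phi_0$, $\Phi_1$ are $N\times a$ matrices. We think of a point of $\Aff$ as the square matrix
\[
\Psi(z)=\bigl[\,M\mid\Phi_0+z\Phi_1\,\bigr].
\]

\begin{defn}
Write $\det\Psi(z)=c_0+c_1z+\dots+c_az^a$. For $1\le j<N$, let $\Delta_j$ be the minor of $[M\mid\Phi_0]$ on the first $j$ rows and the last $j$ columns. Let $\Delta'_j$ be the minor of $[\Phi_1\mid M]$ on the last $j$ rows and the first $j$ columns. Put
\[
\sigma=\prod_{t=0}^ac_t\cdot\prod_{j=1}^{N-1}\Delta_j\Delta'_j .
\]
\end{defn}

\subsection{Diagonals}

We number the basis of $\FF[z,z^{-1}]^N$ by $\ZZ$, putting $e_{i+N}=ze_i$. This is the usual identification under which affine Schubert varieties appear as the shift-stable parts of classical Schubert varieties; see for instance \cite[Section~2]{KL}. It turns $\Psi$ into a $\ZZ\times\ZZ$ matrix commuting with the shift by $N$. Its entries in the columns $1,\dots,N$ that do not vanish identically are the coordinates of $\Aff$:
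\[
x_{ij}=[M\mid\Phi_0]_{ij}\quad(1\le i,j\le N),\qquad
x_{i+N,\,j}=(\Phi_1)_{i,\,j-k}\quad(1\le i\le N,\ k<j\le N).
\]
We call $i-j$ the \emph{height} of the coordinate $x_{ij}$. The heights range from $1-N$ to at most $N+a-1$. Let $D_t$ be the product of all coordinates of height $t$.

\begin{prop}\label{prop:diagonals}
Give each coordinate the square of its height as its weight. Then the part of lowest weight of $\sigma$ is, up to sign, the product of all coordinates. Consequently, in positive characteristic $\varphi_\sigma$ is a splitting of $\Aff$.
\end{prop}

\begin{proof}
We match the factors of $\sigma$ with the integers $t$, $1-N\le t\le N+a-1$, as follows:
\[
\Delta_j\leftrightarrow j-N,\qquad c_t\leftrightarrow t,\qquad\Delta'_j\leftrightarrow N+a-j.
\]
This is a bijection. Each factor is a sum of distinct squarefree monomials of the same degree, with coefficients $\pm1$. We claim that in the factor matched with $t$, every monomial has average height $t$, and that $D_t$ is one of the monomials.

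Consider $c_t$. Its monomials are of the form $\prod_jx_{\tau(j)+N\epsilon_j,\,j}$, where $\tau$ is a permutation of $\{1,\dots,N\}$, $\epsilon_j\in\{0,1\}$ and $\sum_j\epsilon_j=t$. The sum of the $N$ heights is thus $Nt$. Since $0\le t\le a$, we have $j+t\le N$ for $j\le k$, and $1\le j+t\le 2N$ for all $j$. Hence $x_{j+t,j}$ is a coordinate for every $j$, and $D_t=\prod_{j=1}^Nx_{j+t,j}$. The row indices $j+t$ are distinct modulo $N$, and exactly $t$ of them exceed $N$. So $D_t$ occurs in $c_t$.

Next consider $\Delta_j$. The entries of $\Phi_1$ have positive height, and the $(i,l)$ entry of $[M\mid\Phi_0]$ has height $i-l$. Thus all monomials of $\Delta_j$ have the same sum of heights, and the coordinates of height $j-N$ are exactly those on the main diagonal of this minor.

Finally consider $\Delta'_j$. The entries of $\Phi_0$ have height less than $a$. The $(i,l)$ entry of $[\Phi_1\mid M]$ is $x_{i+N,l+k}$ for $l\le a$ and $x_{i,l-a}$ for $l>a$. In both cases its height is $i-l+a$. Thus all monomials of $\Delta'_j$ have the same sum of heights, and the coordinates of height $N+a-j$ are exactly those on its main diagonal. This proves the claim.

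Among sequences of given length and average $t$, the constant sequence is the only one with minimal sum of squares. Hence $\pm D_t$ is the part of lowest weight of the factor matched with $t$. Multiplying over all $t$ gives the first assertion, and the second follows from Lemma~\ref{lem:criteria}.
\end{proof}

\begin{ex}
For $k=2$ and $a=1$ there are twelve coordinates, and $\sigma=\Delta_1\Delta_2\,c_0c_1\,\Delta'_2\Delta'_1$. The lowest monomials of the six factors are
\[
x_{13},\quad x_{12}x_{23},\quad x_{11}x_{22}x_{33},\quad x_{21}x_{32}x_{43},\quad x_{31}x_{53},\quad x_{63}.
\]
\end{ex}

\begin{rem}
For $a=0$, $\sigma$ is the familiar product of corner minors of a scalar matrix, which is compatible with matrix Schubert varieties; compare \cite{Knu}. Initial terms of the coefficients of minors of polynomial matrices were studied by Sottile and Sturmfels \cite{SS}.
\end{rem}

\subsection{Vanishing at $0$ and at $\infty$}

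Let $\Aff^\circ\subset\Aff$ be the open set where $\Phi\in U_{N,a}$. By \eqref{eq:HQ} we have $\Aff^\circ=H_k(\cQ)$, the $k$ sections being the images of the columns of $M$. For $m\ge1$ consider the closed subschemes
\[
X_0=H_k\bigl(\cQ(-m\cdot0)\bigr),\qquad X_\infty=H_k\bigl(\cQ(-m\cdot\infty)\bigr)
\]
of $\Aff^\circ$, where all $k$ sections vanish to order $m$ at $0$, respectively at $\infty$. Comparing functors of points, we obtain an equality of schemes
\begin{equation}\label{eq:intersection}
X_0\cap X_\infty=H_k\bigl(\cQ(-m\cdot0-m\cdot\infty)\bigr)\cong H_k\bigl(\cQ(-2m)\bigr).
\end{equation}

\begin{prop}\label{prop:compatible}
Suppose that $\FF$ has positive characteristic and $km\le a+1$. Then $X_0$ and $X_\infty$ are compatibly split by $\varphi_\sigma$.
\end{prop}

\begin{proof}
We begin with $X_0$. Let $R$ be the local ring of a point of $\Aff^\circ$. Some $a\times a$ minor of $\Phi_0+z\Phi_1$ is a unit in $R[[z]]$. Hence there is $\gamma\in\GL_N(R[[z]])$ with
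\[
\gamma\Psi=\begin{pmatrix}Y&0\\ Z&1_a\end{pmatrix},\qquad
Y=\sum_{j\ge0}Y_jz^j,\quad Y_j\in\Mat_{k\times k}(R).
\]
The first $k$ rows of $\gamma$ trivialize $\cQ$ over $R[z]/(z^m)$, and in this trivialization our sections are the columns of $Y$. So the ideal $I\subset R$ of $X_0$ is generated by the entries of $Y_0,\dots,Y_{m-1}$.

Give each entry of $Y_j$, $j<m$, the weight $m-j$. The sum of all weights is
\[
W=k^2\,\frac{m(m+1)}2 .
\]
Let $\fa_w$ be as in Lemma~\ref{lem:criteria}, so that $\fa_w=R$ for $w\le0$. The entries of $Y_j$ lie in $\fa_{m-j}$ for every $j\ge0$. It follows that the coefficient of $z^t$ in $\det Y$ lies in $\fa_{km-t}$. Since $\det\Psi=(\det\gamma)^{-1}\det Y$, the element $c_t$ is an $R$-linear combination of the coefficients of $z^0,\dots,z^t$ in $\det Y$. Therefore
\[
c_t\in\fa_{km-t}.
\]
Moreover, for $1\le i<k$ the minors of size $a+i$ of $\Psi(0)=[M\mid\Phi_0]$ generate the same ideal as those of $\gamma(0)\Psi(0)$. This is the ideal generated by the minors of size $i$ of $Y_0$. Therefore
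\[
\Delta_{a+i}\in\fa_{im}.
\]
As $km-1\le a$, the product $c_0\cdots c_{km-1}\,\Delta_{a+1}\cdots\Delta_{a+k-1}$ divides $\sigma$. Now
\[
\sum_{t=0}^{km-1}(km-t)+\sum_{i=1}^{k-1}im=\frac{km(km+1)}2+\frac{km(k-1)}2=W.
\]
Thus $\sigma\in\fa_W$, and Lemma~\ref{lem:criteria} gives $\varphi_\sigma(I)\subset I$.

For $X_\infty$ we apply the same argument to $[M\mid\Phi_1+w\Phi_0]$. Its determinant is $\sum_tc_{a-t}w^t$, and up to sign the $\Delta'_j$ are minors of its value at $w=0$. This time we use the divisor $c_ac_{a-1}\cdots c_{a-km+1}\,\Delta'_{a+1}\cdots\Delta'_{a+k-1}$ of $\sigma$.
\end{proof}

\begin{rem}
The two sets of factors used in the proof are allowed to overlap. This is what permits $X_0\cap X_\infty$ to have components of excess dimension.
\end{rem}

\section{Reducedness}\label{sec:reduced}

\subsection{Positive characteristic}

\begin{thm}\label{thm:Fpure}
Suppose that $\FF$ has positive characteristic. For every versal family $\cE$ and every $n$, the scheme $H_n(\cE)$ is $F$-pure.
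\end{thm}

\begin{proof}
Let $\cE$ and $\cE'$ be versal families of rank $k$ over $S$ and $S'$, and suppose $\cE_s\cong\cE'_{s'}\cong E$. The scheme of isomorphisms $S\times_{\Bun_k}S'$ is smooth over both $S$ and $S'$, and it has a point over $(s,s')$. The pullbacks of $H_n(\cE)$ and $H_n(\cE')$ to this scheme are isomorphic. By (F3), $H_n(\cE)$ is $F$-pure at all points over $s$ if and only if $H_n(\cE')$ is $F$-pure at all points over $s'$. If this is so, let us call the pair $(E,n)$ \emph{good}. We have to show that every pair is good.

First let $n=k=\rk E$. Choose $m\ge1$ so large that $E(2m)$ is globally generated and $\deg E+km\ge-1$. Put $a=\deg E+2km$ and $N=a+k$, so that $km\le a+1$. By Lemma~\ref{lem:pencil}, $\cQ(-2m)$ is a versal family containing $E$. By Propositions~\ref{prop:diagonals} and~\ref{prop:compatible}, (F2) and \eqref{eq:intersection}, the scheme $H_k(\cQ(-2m))$ is compatibly split in $\Aff^\circ$. Hence $(E,k)$ is good.

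Now let $n$ be arbitrary, and choose $l\ge0$ with $k+l\ge n$. Choose $c$ such that $E(c)$ is globally generated, of degree $a$ say, and let $\cQ$ be the family over $U=U_{N,a}$, where $N=a+k$. Let $U'\subset U_{N+l,a}$ be the open set of pencils whose first $N$ rows belong to $U$, and let $\cQ'$ be the family of cokernels over $U'$. It has rank $k+l$.

Forgetting the last $l$ rows gives a morphism $U'\to U$ and a map from $\cQ'$ to the pullback of $\cQ$. If we also forget all but the first $n$ sections, we obtain
\[
q\colon H_{k+l}(\cQ'(-c))\to H_n(\cQ(-c)).
\]
Appending $l$ zero rows gives a section $U\to U'$, along which $\cQ'$ restricts to $\cQ\oplus\OO^l$. Using the inclusion of the first summand and appending $k+l-n$ zero sections, we obtain a morphism $\iota$ in the opposite direction with $q\iota=\mathrm{id}$. It sends points over $E$ to points over $E'=E\oplus\OO(-c)^l$. The pair $(E',k+l)$ is good by the first case, so $(E,n)$ is good by (F4).
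\end{proof}

\subsection{Characteristic zero}

\begin{defn}
A scheme $X$ is \emph{modelled on sections} if there are a smooth surjection $X'\to X$ and a smooth morphism $X'\to H_n(\cE)$, for some $n$ and some versal family $\cE$. A \emph{stratum} of $X$ is a closed subscheme obtained from $X$ in finitely many steps, each of which consists in taking an irreducible component (with its reduced structure), a union, or a scheme-theoretic intersection. In particular $X$ is a stratum of itself.
\end{defn}

\begin{thm}\label{thm:strata}
Let $X$ be modelled on sections. Then every stratum of $X$ is reduced. It is $F$-pure in positive characteristic, and Du Bois in characteristic zero.
\end{thm}

\begin{proof}
In positive characteristic, $X$ is $F$-pure by Theorem~\ref{thm:Fpure} and (F3). On an open subset of $X$ which has a splitting, every stratum is compatibly split by (F2). So the strata are $F$-pure, and reduced by (F1).

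Now let $\FF$ have characteristic zero, and let $Y$ be a stratum. The family $\cE$, its base, the schemes $X$ and $X'$, the two morphisms, and the finitely many subschemes used in constructing $Y$ are defined over a finitely generated $\ZZ$-algebra $A\subset\FF$. After inverting a nonzero element of $A$, we may assume that all these schemes are flat over $A$, and that the following hold in every geometric fibre:
\begin{enumerate}\itemsep=0pt
\item[1)] the base is smooth and the family is versal;
\item[2)] the two morphisms are smooth, and $X'\to X$ is surjective;
\item[3)] the fibre of $Y$ is obtained from the fibre of $X$ by the same steps as over $\FF$.
\end{enumerate}
For 1), note that versality is the surjectivity of a map of coherent sheaves, from the tangent sheaf to $R^1\pi_*\mathcal End(\cE)$, whose formation commutes with base change. Statements 2) and 3) are standard consequences of generic flatness and constructibility.

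By the first part of the proof, the fibres of $Y$ over all closed points of $\operatorname{Spec}A$ are geometrically reduced and $F$-pure. The set of points with geometrically reduced fibre is constructible, so it contains the generic point. Thus $Y$ is reduced. Finally, $F$-pure rings are $F$-injective, and by a theorem of Schwede \cite[Theorem~6.1]{Sch} a reduced scheme in characteristic zero is Du Bois if its reductions over a dense set of closed points are $F$-injective.
\end{proof}

\begin{cor}\label{cor:A}
Let $f\colon C\to\PP^1$ be a versal cover. Then the conclusions of Theorem~{\rm\ref{thm:strata}} hold for $G^r_d(C)$ and for $\Mor_d(C,\PP^r)$.
\end{cor}

\begin{proof}
Let $\cE=(f\times1)_*\cL$ and $n=r+1$. Since $f$ is finite, the $T$-valued points of $H_n(\cE)$ are the morphisms $T\to\Pic^d(C)$ together with $n$ sections of $\cL_T$. The open subscheme where the sections are linearly independent is the frame bundle of the universal subspace on $G^r_d(C)$; see \cite[Chapter~IV, \S3]{ACGH}. The open subscheme where they have no common zero is a $\mathbb G_m$-torsor over $\Mor_d(C,\PP^r)$. So both schemes are modelled on sections.
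\end{proof}

Theorem~\ref{thmA} follows from this corollary and Theorem~\ref{thm:larson}.

\section{Tangent spaces}\label{sec:tangent}

For the rest of the paper $f$ is a versal cover, and we write $G=G^r_d(C)$.

Let $E$ be a bundle on $\PP^1$ and $V\subset H^0(E)$ a subspace of dimension $n$. Let $E_V$ be the image of the evaluation map $V\otimes\OO\to E$, so that there are exact sequences
\begin{equation}\label{eq:sequences}
0\to K\to V\otimes\OO\to E_V\to0,\qquad 0\to E_V\to E\to Q\to0.
\end{equation}
Here $K$ is a vector bundle with $H^0(K)=0$, while $Q$ may have torsion. Pulling back extensions along the evaluation map gives
\[
\alpha_V\colon\Ext^1(E,E)\to\Ext^1(V\otimes\OO,E)=\Hom(V,H^1(E)).
\]

\begin{prop}\label{prop:tangent}
Let $x=(L,V)\in G$ and $E=f_*L$. Then
\[
\dim T_xG=\dim G_E+\dim\ker\alpha_V=\rho+\ext(K_x,Q_x).
\]
\end{prop}

\begin{proof}
A section of $L$ extends to a first order deformation of $L$ if and only if its cup product with the class of the deformation is zero. This gives the exact sequence
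\[
0\to\Hom(V,H^0(L)/V)\to T_xG\to H^1(\OO_C)\to\Hom(V,H^1(L))
\]
of \cite[Chapter~IV, \S4]{ACGH}. The last map is $\alpha_V\circ\kappa_L$, and $\kappa_L$ is onto. Hence
\begin{equation}\label{eq:T}
\dim T_xG=g+n\bigl(h^0(E)-n\bigr)-\rk\alpha_V.
\end{equation}
Together with \eqref{eq:dimGE} this proves the first equality.

The map $\alpha_V$ is the composite of the surjection $\Ext^1(E,E)\to\Ext^1(E_V,E)$ and the map $\Ext^1(E_V,E)\to\Ext^1(V\otimes\OO,E)$, whose cokernel is $\Ext^1(K,E)$. Both $K^\vee$ and $E_V$ are globally generated, so $\Ext^1(K,E_V)=0$ and $\Ext^1(K,E)\cong\Ext^1(K,Q)$. Thus $\rk\alpha_V=nh^1(E)-\ext(K,Q)$. Substituting in \eqref{eq:T} gives the second equality.
\end{proof}

We also need to know that $K$ and $Q$ can be deformed independently. For a coherent sheaf $Q$ of positive rank, let $Q^{\rm bal}$ be the balanced bundle of the same rank and degree. If the rank is zero, put $Q^{\rm bal}=Q$.

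\begin{lem}\label{lem:deform}
Let $(E,V)$ be as above. There are a smooth irreducible pointed variety $(T,0)$, a family $\cE$ over $T$, and a map $V\otimes\OO_{\PP^1\times T}\to\cE$ with the following properties. Over $0$ it is the evaluation map of $(E,V)$; the map $V\to H^0(\cE_t)$ is injective for all $t$; and for general $t$ the kernel and cokernel of $V\otimes\OO\to\cE_t$ are $K^{\rm bal}$ and $Q^{\rm bal}$.
\end{lem}

\begin{proof}
By Section~\ref{subsec:pencils} there are flat families of sheaves $\cK$ and $\cQ$ over a smooth irreducible affine variety $T$, with fibres $K$, $Q$ at $0$ and general fibres $K^{\rm bal}$, $Q^{\rm bal}$. We shrink $T$ around $0$ whenever necessary. In particular we may assume that $\cK$ is locally free and that $H^0(\cK_t)=0$ for all $t$.

Since $\Ext^1(K,\OO)=0$, the inclusion $K\subset V\otimes\OO$ extends to an inclusion of $\cK$ as a subbundle of $V\otimes\OO_{\PP^1\times T}$. Let $\cE_V$ be the quotient. Since $\Ext^2$ vanishes on the fibres, the restriction $\Ext^1(\cQ,\cE_V)\to\Ext^1(Q,E_V)$ is surjective. So the second sequence in \eqref{eq:sequences} lifts to an extension $0\to\cE_V\to\cE\to\cQ\to0$. The sheaf $\cE$ is flat over $T$ with fibre $E$ at $0$, and hence is locally free after shrinking $T$. The composite $V\otimes\OO_{\PP^1\times T}\to\cE_V\to\cE$ has the required properties.
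\end{proof}

\section{Components and singular points}\label{sec:components}

\subsection{The irreducible components}

\begin{proof}[Proof of Theorem~{\rm\ref{thmB}}]
The finitely many nonempty $G_E$ partition $G$. Hence every component of $G$ is the closure of a component $Z$ of some $G_E$. If $\alpha_V$ is injective at a point of $Z$, then $\overline Z$ is a component of $G$ by Proposition~\ref{prop:tangent}. Conversely, if $\overline Z$ is a component, its general point is a smooth point of $G$ by Corollary~\ref{cor:A}, and there $\alpha_V$ is injective. So we have to find the bundles $E$ of rank $k$ and Euler characteristic $\chi$, with $h^0(E)\ge n$, such that $\alpha_V$ is injective for a general $V\subset H^0(E)$ of dimension $n$. Let us call them \emph{admissible}.

If $u(E)=0$, then $\alpha_V$ is injective. In this case $E$ is balanced, and $h^0(E)\ge n$ if and only if $\chi\ge n$. This gives case 1).

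Now suppose $u(E)>0$. Write $E=E^+\oplus E^-$, where the summands of $E^+$ have nonnegative degree and those of $E^-$ have negative degree. Put $b=\rk E^+\ge1$ and $h=h^0(E)\ge n$. The evaluation map factors through $E^+$, and $H^1(E^+)=0$. Therefore $\alpha_V$ kills $\Ext^1(E^+,E^+)$ and $\Ext^1(E^-,E^-)$, and we may assume that $E^+$ and $E^-$ are balanced. Then $b<k$,
\[
E^+=\Bal(b,h),\qquad E^-=\Bal(k-b,\chi-h),
\]
and $\alpha_V$ is the map $\Ext^1(E^+,E^-)\to\Ext^1(V\otimes\OO,E^-)$. By Riemann--Roch,
\[
u(E)=\ext(E^+,E^-)=hk-b(\chi+k-b).
\]
There are two cases to consider. In both we use that $\Hom(V\otimes\OO,E^-)=0$.

Suppose first that $n\le b$. For general $V$ the map $V\otimes\OO\to E^+$ is injective. Its cokernel $Q^+$ is globally generated, and $\ker\alpha_V=\Ext^1(Q^+,E^-)$. This is nonzero if $Q^+$ has torsion or a summand of positive degree. If $Q^+$ is a nonzero trivial bundle, then $E^+$ is trivial as well. Then $u(E)>0$ forces $H^1(E^-)\ne0$, and the kernel is again nonzero. So $E$ is admissible if and only if $Q^+=0$, that is, $E^+=\OO^n$. For such $E$ we have $u(E)=n(n-\chi)$, which is positive exactly when $\chi<n$. This gives case 2).

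Suppose now that $n>b$. A general $V$ generates $E^+$, because $E^+$ is a globally generated bundle of rank less than $n$ on a curve. Then $\ker\alpha_V=\Hom(K,E^-)$, where $K$ has rank $n-b$ and degree $b-h$. For general $V$ the bundle $K$ is balanced. Indeed, this is an open condition on $V$, and it holds for some $V$ by Lemma~\ref{lem:deform} applied to $(E^+,V)$, since all small deformations of the balanced bundle $E^+$ are isomorphic to $E^+$. The smallest degree of a summand of $K$ and the largest degree of a summand of $E^-$ are therefore
\[
-\left\lceil\frac{h-b}{n-b}\right\rceil\qquad\text{and}\qquad-1-\left\lfloor\frac{h-\chi}{k-b}\right\rfloor .
\]
So $\Hom(K,E^-)=0$ if and only if \eqref{eq:ineq} holds. Conversely, if $b$ and $h$ are as in case 3), then \eqref{eq:ineq} implies $h-\chi\ge k-b$. All summands of $\Bal(k-b,\chi-h)$ then have degree at most $-2$, so the bundle listed in case 3) is of the form just considered.

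The number of components contributed by each $E$ is given by Theorem~\ref{thm:larson}.
\end{proof}

\subsection{The singular locus}

We begin with a fact about sheaves on $\PP^1$.

\begin{lem}\label{lem:balanced}
Let $K$ be a vector bundle and $Q$ a coherent sheaf such that $\Hom(K,Q)$ and $\Ext^1(K,Q)$ are both nonzero.
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] If $K$ and $Q$ are balanced bundles, then for some $j$ and some positive $s,s',t,t'$ we have
\begin{equation}\label{eq:shape}
K=\OO(j)^s\oplus\OO(j+1)^{s'},\qquad Q=\OO(j-1)^{t'}\oplus\OO(j)^t.
\end{equation}
\item[{\rm 2)}] Otherwise $\ext(K^{\rm bal},Q^{\rm bal})<\ext(K,Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Write $\min$ and $\max$ for the extreme degrees of the summands. The hypotheses give
\[
\min K\le\max Q\le\min Q+1\le\max K-1\le\min K,
\]
so equality holds throughout.

2) Both $K$ and $Q$ have positive rank, because $\Ext^1(K,Q)\ne0$. By semicontinuity the weak inequality holds. Suppose it is an equality. Then also $\hom(K^{\rm bal},Q^{\rm bal})=\hom(K,Q)$, so the pair $(K^{\rm bal},Q^{\rm bal})$ has the form \eqref{eq:shape}. After twisting we may assume $j=0$. By semicontinuity,
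\[
st=\hom(K,Q)\ge\hom(K^{\rm bal},Q)=s\,h^0(Q)+s'h^0(Q(-1)).
\]
As $Q$ has Euler characteristic $t$, this forces $H^1(Q)=H^0(Q(-1))=0$. Hence $Q=Q^{\rm bal}$. But then
\[
st=\hom(K,Q)=t\,h^0(K^\vee)+t'h^0(K^\vee(-1)),
\]
and $K^\vee$ has Euler characteristic $s$. The same reasoning shows that $K$ is balanced, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmC}}]
Put $\varepsilon(y)=\ext(K_y,Q_y)$ for $y\in G$. By Proposition~\ref{prop:tangent} we have $\dim T_yG=\rho+\varepsilon(y)$. Since $G$ is reduced, its smooth points are dense. Hence $x$ is a smooth point if and only if $\varepsilon$ is constant near $x$.

Suppose that none of the three conditions holds at $x=(L,V)$. Apply Lemma~\ref{lem:deform} to $(f_*L,V)$, and let $T'=\Pic^d(C)\times_{\Bun_k}T$. Transporting $V$ gives a morphism $T'\to G$, and $T'$ has a point which maps to $x\in G$ and to $0\in T$. As $f$ is versal, $T'\to T$ is smooth and hence open. Therefore every neighborhood of $x$ contains a point $y$ with $K_y=K_x^{\rm bal}$ and $Q_y=Q_x^{\rm bal}$. By Lemma~\ref{lem:balanced} we have $\varepsilon(y)<\varepsilon(x)$, so $x$ is singular.

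For the converse, place the evaluation map at $y$ in degrees $-1$ and $0$ and twist it by $\OO(i)$. The hypercohomology of this complex in degrees $-1$, $0$, $1$ has dimensions
\[
h^0(K_y(i)),\qquad h^1(K_y(i))+h^0(Q_y(i)),\qquad h^1(Q_y(i)).
\]
These three numbers are upper semicontinuous in $y$, and their alternating sum is constant. Consequently:
\begin{enumerate}
\item[$(*)$] If $H^1(K_x(i))=H^0(Q_x(i))=0$, then the same holds for $y$ near $x$, and both $h^0(K_y(i))$ and $h^1(Q_y(i))$ are constant near $x$.
\end{enumerate}

If 1) holds, then $\varepsilon$ vanishes near $x$, by upper semicontinuity of $\dim T_yG$. So assume that 1) fails. In particular $K_x\ne0$.

Suppose that 2) holds, and let $j$ be the smallest degree of a summand of $K_x$. Then $Q_x$ is a bundle whose summands have degree less than $j$. Thus $(*)$ applies with $i=-j$ and with $i=-j-1$. It shows that for $y$ near $x$ the summands of $K_y$ have degree at least $j$, and that $Q_y$ is a bundle whose summands have degree less than $j$. Hence $\Hom(K_y,Q_y)=0$. It also shows that the Euler characteristics of $K_y(i)$ and $Q_y(i)$ are constant for these two values of $i$. So the ranks and degrees of $K_y$ and $Q_y$ are constant, and therefore so is $\varepsilon$.

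Finally suppose that 3) holds, while 1) and 2) fail. Then $(K_x,Q_x)$ has the form \eqref{eq:shape}. We apply $(*)$ with $i=-j-1$, and note that $H^0(K_y(-j-2))$ and $H^1(Q_y(-j))$ vanish near $x$ by semicontinuity. Thus, for $y$ near $x$, the summands of $K_y$ have degree $j$ or $j+1$, and $Q_y$ is a bundle whose summands have degree $j-1$ or $j$. It follows that
\[
\varepsilon(y)=h^0(K_y(-j-1))\cdot h^1(Q_y(-j-1)),
\]
which is constant near $x$ by $(*)$.
\end{proof}

For complete series the criterion can be read off from the splitting type. We give $W^r_d(C)$ its usual determinantal scheme structure.

\begin{cor}\label{cor:W}
Suppose $g-d+r>0$. Then $W^r_d(C)\setminus W^{r+1}_d(C)$ is reduced. A point $L\in W^r_d(C)$ is singular if and only if either $h^0(L)>r+1$, or $f_*L$ has a summand of degree at least $1$, a summand of degree $-1$, and a summand of degree at most $-3$.
\end{cor}

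\begin{proof}
At a point of $W^{r+1}_d(C)$ the tangent space to $W^r_d(C)$ is all of $H^1(\OO_C)$ \cite[Chapter~IV, \S4]{ACGH}, while $\dim W^r_d(C)<g$. Over the complement of $W^{r+1}_d(C)$, the map $G\to W^r_d(C)$ is an isomorphism. For $x=(L,H^0(L))$ and $E=f_*L$ we have $K_x=\OO(-1)^{\deg E^+}$ and $Q_x=E^-$. Such a pair is never of the form \eqref{eq:shape}. So by Theorem~\ref{thmC} and Lemma~\ref{lem:balanced}, $x$ is singular if and only if $\deg E^+$, $h^0(E^-(1))$ and $h^1(E^-(1))$ are all nonzero.
\end{proof}

\begin{rem}
By the proof of Proposition~\ref{prop:tangent}, $\Ext^1(K_x,Q_x)$ is dual to the kernel of the Petri map $V\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)$. For complete series, the resulting criterion for injectivity is \cite[Theorem~A]{Cop2}. Corollary~\ref{cor:W} should also be compared with \cite[Theorem~B]{Cop2}, which decides smoothness on certain dense open subsets of the components of $W^r_d(C)$.
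\end{rem}

\subsection{Two examples}

In both examples we put $H=f^*\OO(1)$.

\begin{ex}
Let $C$ be any hyperelliptic curve, $r=1$ and $2\le d\le g$. By Remark~\ref{rem:double} the list in Theorem~\ref{thmB} applies. Only case 3) occurs, with $b=1$, and \eqref{eq:ineq} holds for all $h\ge2$. The closure of the corresponding $\Sigma_E$ consists of the bundles $H^{h-1}(D)$, with $D$ effective of degree $d-2(h-1)$. Thus $W^1_d(C)$ is irreducible, whereas $G^1_d(C)$ is a reduced scheme with $\lfloor d/2\rfloor$ components, each of dimension $d-2$.
\end{ex}

\begin{ex}\label{ex:trigonal}
Let $C$ be a general complex trigonal curve of genus $g\ge14$, and let $r=2$, $d=9$. Again only case 3) occurs. For $b=2$ we have $u(E)=3h+2g-22>g$. For $b=1$ the inequality \eqref{eq:ineq} holds and $u(E)=3h+g-12$, so that $h=3$ or $h=4$. Hence $G^2_9(C)$ has two components, both of dimension three. The first consists of the series $|H^2|+D$, with $D$ effective of degree $3$. The second is the $\PP^3$ of nets in $|H^3|$. They meet along the curve where $D\in|H|$.

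By Hartshorne's connectedness theorem, $G^2_9(C)$ is not Cohen--Macaulay along this curve. So the Cohen--Macaulay property of the closed splitting loci \cite{LLV} does not pass to the schemes of linear series, even when they are equidimensional. By Theorem~\ref{thmA}, however, $G^2_9(C)$ is reduced and Du Bois, and its two components meet in a reduced curve.
\end{ex}

\end{document}
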